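# Prescriptions in Loop Quantum Cosmology: A sharp comparison for all states and all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare analytically the loop quantizations of the flat isotropic universe with a massless scalar field. The comparison covers an infinite class of factor orderings, including the APS, sLQC, MMO and sMMO prescriptions, and every superselection sector. We find the leading difference between the wave functions of two prescriptions, with an error of order $p_\phi^{-2}$ that is uniform in time. This yields an optimal bound of order $p_\phi^{-1}$ on the difference of expectation values, relative to the dispersions, for every observable. The difference survives at low curvature, and no identification of the physical Hilbert spaces removes it. Explicit constants are given in the sectors where all four prescriptions are nondegenerate. No such bound can be uniform over all sectors.

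## I. Introduction

In Loop Quantum Cosmology (LQC) the big bang is replaced by a bounce [1,2]. The Hamiltonian constraint responsible for this is not unique, since its construction involves a choice of densitization and of factor ordering. The predictions are reliable only to the extent that the effect of these choices is controlled.

Mena Marugán, Olmedo and Pawłowski [3] studied this problem for four prescriptions: APS [1], sLQC [4], MMO [5], and a simplified version of the last, sMMO. Their simulations covered three observables and a two-parameter family of states. They found that expectation values differ by much less than the dispersions, although the wave functions differ visibly at the bounce.

Two analytical works come closest to this question. Kamiński and Lewandowski [6] reduced the evolution operator to a Pöschl–Teller operator plus a trace class term. This fixes its absolutely continuous part up to unitary equivalence, but gives no estimate for individual states. Kamiński and Pawłowski [7] described the bounce as a scattering of Wheeler–DeWitt (WDW) waves, obtaining the phase shift analytically for sLQC and numerically for APS and MMO. Exact results are also available for solvable orderings [4,8,9], while other robustness studies rely on moment expansions [10,11] or simulations [12]. We know of no earlier bound on the difference between two prescriptions that holds for arbitrary states and times.

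Here we prove such a bound and show that it is sharp. Let $k=p_\phi/(\hbar\sqrt{12\pi G})$. Each prescription carries one number $\alpha$, read off from its coefficients at large volume. Corresponding normalized states of prescriptions $A$ and $B$ satisfy

$$
\sup_\phi\|\Psi^B_\phi-\Psi^A_\phi\|\le\frac{|\alpha_B-\alpha_A|}{8}\,\langle k^{-2}\rangle^{1/2}+M\langle k^{-4}\rangle^{1/2},
$$

with $M$ independent of the state. No semiclassicality is assumed. We also obtain the leading term of $\Psi^B_\phi-\Psi^A_\phi$ itself.

Section II fixes the framework and Sec. III introduces the prescriptions. The estimates are derived in Sec. IV and applied in Sec. V. We conclude in Sec. VI. An appendix treats the WDW limit.

## II. Quantum framework

The geometry is described by the oriented volume $v$ and its momentum $b$, normalized so that the holonomy regularization replaces $b$ with $\sin b$. The constraint is $\partial_\phi^2\Psi=-\Theta\Psi$, where

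$$
(\Theta\psi)(v)=-f(v+2)\psi(v+4)+f_o(v)\psi(v)-f(v-2)\psi(v-4).
$$

We use the variables

$$
u=v/2,\qquad t=\sqrt{12\pi G}\,\phi,\qquad K=\sqrt{\Theta/(12\pi G)} .
$$

A superselection sector is $\ell^2(\mathcal L)$, where $\mathcal L$ is the semilattice $\{\varepsilon/2+2n:n\ge0\}$ or the full lattice $\varepsilon/2+2\mathbb Z$, with $\varepsilon\in(0,4]$. Physical states evolve as $\Psi_t=e^{itK}\psi$, and $k$ is the spectral variable of $K$. Our bounds involve only the constants of motion

$$
N_j=\|K^{-j}\psi\| .
$$

For normalized states, $N_1^2\le N_2$.

On a semilattice the spectrum is nondegenerate, and

$$
\Psi_t(u)=\int_0^\infty\tilde\Psi(k)\,e_k(u)\,e^{ikt}\,dk,\qquad
e_k(u)=\frac{2}{\sqrt{\pi u}}\cos[k\ln u+\theta(k)]+O(u^{-1}). \tag{1}
$$

Here $e_k(\varepsilon/2)>0$, and $\theta$ is the WDW phase shift (see the appendix). We call $\tilde\Psi$ the spectral profile.

## III. The prescriptions

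### A. A common form

Let $\Lambda$ consist of $\mathcal L$ and its midpoints. For a semilattice, $\Lambda$ may also contain the site $\varepsilon/2-1$. On $\ell^2(\Lambda)$ define

$$
(\Omega\psi)(u)=i\left[a(u+\tfrac12)\psi(u+1)-a(u-\tfrac12)\psi(u-1)\right],
$$

omitting terms outside $\Lambda$. The link coefficients $a$ are positive, except that one of them may vanish on a full lattice. A prescription is *admissible* if $\Theta=12\pi G\,\Omega^2|_{\ell^2(\mathcal L)}$ and

$$
2a(s)=|s|-\frac{1+\alpha}{8|s|}+O(s^{-2})\qquad(|s|\to\infty) \tag{2}
$$

for some real $\alpha$. The remainder may be irregular. This class contains the family of Ref. [6] with positive coefficients and no cosmological constant, and $\alpha$ is normalized as there and in Ref. [3]. The factorization is modeled on Ref. [5].

Since $1/a$ is not summable at either end, Carleman's criterion shows that $\Omega$ is essentially self-adjoint on finitely supported sequences. Let $\Pi=1$ on $\mathcal L$ and $\Pi=-1$ on the other sites. Then $\Pi\Omega=-\Omega\Pi$, so $|\Omega|$ preserves $\ell^2(\mathcal L)$ and restricts to $K$.

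### B. APS, sLQC, MMO and sMMO

Inverse volume corrections enter through

$$
q(u)=3|u|\,\Big||1+\tfrac1{2u}|^{1/3}-|1-\tfrac1{2u}|^{1/3}\Big|=1+\frac5{108u^2}+\cdots .
$$

For $|u|>1/2$ this is a binomial series in $u^{-2}$ with positive coefficients. Set $2a(u+\frac12)=\sqrt{m(u)m(u+1)}$. Then

$$
f=3\pi G\,m(u)\sqrt{m(u+1)m(u-1)},\qquad f_o=3\pi G\,m(u)[m(u+1)+m(u-1)],
$$

and the four prescriptions are as follows.

| | $m$ on $\mathcal L$ | $m$ elsewhere | link across $u=0$ | $\alpha$ |
|---|---|---|---|---|
| APS | $\lvert u\rvert/q^3$ | $\lvert u\rvert\min(1,2\lvert u\rvert)$ | kept | $5/9$ |
| sLQC | $\lvert u\rvert$ | $\lvert u\rvert$ | kept | $0$ |
| MMO | $\lvert u\rvert/q$ | $\lvert u\rvert/q$ | removed | $10/27$ |
| sMMO | $\lvert u\rvert$ | $\lvert u\rvert$ | removed | $0$ |

For $\varepsilon=2,4$ all four act on a semilattice, with $\Lambda=\{1,2,\dots\}$. The one exception is the parity symmetric APS sector with $\varepsilon=4$, where $\Lambda=\{2,3,\dots\}$. For other $\varepsilon$, APS and sLQC require the full lattice, while MMO and sMMO split into two semilattices.

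We depart from Ref. [3] in two details. First, that work quotes $\alpha_{\rm MMO}=5/3$, but its coefficients give $f_o=\frac{3\pi G}2(v^2-\frac{10}{27})+O(v^{-2})$. Second, for sLQC we use the nonnegative ordering $\sqrt{|v|}\sin b\,|v|\sin b\sqrt{|v|}$ of Ref. [4] at every site. The formula $f_o=\frac{3\pi G}2v^2$ of Ref. [3] agrees with it except when $0<|v|<2$.

### C. Measuring the differences

Following Ref. [3], we compare differences of expectation values with dispersions. For unit vectors $\psi,\chi$, define $\vartheta\in[0,\pi/2]$ by $\cos\vartheta=|\langle\psi,\chi\rangle|$. Then $\sin\vartheta$ is the trace distance between the two states, and $\sin\vartheta\le\|\psi-\chi\|$. Fleming's inequality [13] states that

$$
|\langle O\rangle_\psi-\langle O\rangle_\chi|\le\tan\vartheta\,(\Delta_\psi O+\Delta_\chi O) \tag{3}
$$

for every self-adjoint $O$ defined on both vectors. Indeed, $\langle\chi,O\psi\rangle$ differs from $\langle O\rangle_\psi\langle\chi,\psi\rangle$ by at most $\sin\vartheta\,\Delta_\psi O$, and from $\langle O\rangle_\chi\langle\chi,\psi\rangle$ by at most $\sin\vartheta\,\Delta_\chi O$. For $\vartheta<\pi/2$, the projector onto $\psi$ gives equality. It therefore suffices to control $\vartheta$.

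## IV. Analytical estimates

Throughout, $M$ denotes constants that depend on the prescriptions and the sector, but not on the state or the time. A lower case $\psi_t=e^{it\Omega}\psi$ denotes the auxiliary evolution generated by $\Omega$.

### A. An approximate intertwiner

We represent $\sin b$ and $\operatorname{sgn}(v)\cos b$ by Hermitian matrices $S$ and $C$ whose only nonzero entries on or above the diagonal are

$$
S_{u,u+1}=\tfrac i2,\qquad C_{u,u+1}=\tfrac12\operatorname{sgn}(u+\tfrac12).
$$

Both have norm at most 1. Apart from finitely many entries, they commute and satisfy $C^2+S^2=1$.

Let $r(u)=1/\max(1,|u|)$. Let $\mathcal O_j$ be the set of matrices with finitely many nonzero diagonals and entries $O(r^j)$, so that $\mathcal O_j\mathcal O_l\subset\mathcal O_{j+l}$. Elements of $\mathcal O_0$ are bounded and those of $\mathcal O_1$ are compact. Any $R\in\mathcal O_2$ obeys $|\langle\chi,R\psi\rangle|\le M\|r\chi\|\|r\psi\|$. The commutators $[r,S]$ and $[r,C]$ lie in $\mathcal O_2$.

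With $L=-\ln r$, Eq. (2) gives

$$
\Omega r=S-\tfrac i2Cr+\mathcal O_2,\qquad i[C,\Omega]=S^2+\mathcal O_2,\qquad i[L,\Omega]=C+\mathcal O_1 . \tag{4}
$$

These are checked entry by entry. For example, at large positive $u$ the matrix $i[C,\Omega]$ has diagonal $a(u+\frac12)-a(u-\frac12)=\frac12+O(u^{-2})$. Its $(u,u+2)$ entry is $-\frac12[a(u+\frac32)-a(u+\frac12)]=-\frac14+O(u^{-2})$. Negative $u$ is handled by the reflection $\psi(u)\mapsto(\Pi\psi)(-u)$, which preserves the form of $\Omega$, $S$ and $C$. The matrix identities below extend to quadratic forms on the operator domains, because finitely supported sequences are a core.

Let $A$ and $B$ be admissible on the same $\mathcal L$. If $\Lambda_A$ and $\Lambda_B$ differ by a site, we extend operators and vectors by zero. Put

$$
c=\frac{\alpha_B-\alpha_A}8,\qquad D=\Omega_B-\Omega_A,\qquad J=\Omega_B-icC,\qquad\mathcal R=\Omega_B\mathcal O_2+\mathcal O_2 .
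$$

**Lemma 1.** *Both $D$ and $\Omega_BJ-J\Omega_A$ belong to $\mathcal R$.*

*Proof.* By Eq. (2), $D=-c\,rS+\mathcal O_2$. By Eq. (4), $rS=\Omega_Br^2+\mathcal O_2$ and $CrS=\Omega_Br^2C+\mathcal O_2$. Hence $D$, $CrS$ and $CD$ lie in $\mathcal R$. Now

$$
\Omega_BJ-J\Omega_A=\Omega_BD+c\,i[C,\Omega_B]-ic\,CD .
$$

Modulo $\mathcal R$, the first term is $-c(\Omega_Br)S=-cS^2$, the second is $cS^2$, and the third vanishes. ∎

### B. Escape to large volume

The next estimate is an instance of Kato smoothness, obtained from a positive commutator [14]. Define $Q(\psi)=\int_{\mathbb R}\|r\psi_t\|^2dt$.

**Lemma 2.** *For every admissible prescription,*

$$
Q(\psi)+Q(\Omega\psi)+\int_{\mathbb R}\|S\psi_t\|^2dt\le M\|\psi\|^2 .
$$

*Here $Q(\Omega\psi)$ makes sense for all $\psi$, since $r\Omega$ is bounded.*

*Proof.* Suppose first that $\psi$ has spectral support in a compact set $I$. By Lemma A1 the spectrum is absolutely continuous, so $\psi_t(u)=\int e^{ikt}\nu_u(k)\,dk$ with $|\nu_u|^2\le\mu_u\mu_\psi$. Here $\mu_u$ and $\mu_\psi$ are the spectral densities of the basis vector at $u$ and of $\psi$, and $\mu_u\le M_I\,r(u)$ on $I$. Plancherel's theorem gives

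$$
Q(\psi)=2\pi\sum_ur(u)^2\int|\nu_u|^2dk\le M_I'\|\psi\|^2 . \tag{5}
$$

Next, integrate $\frac d{dt}\langle\psi_t,C\psi_t\rangle$ using Eq. (4). This yields $\int\|S\psi_t\|^2dt\le2\|\psi\|^2+MQ(\psi)$. Since $r\Omega=S+\mathcal O_1$, it follows that

$$
Q(\Omega\psi)\le4\|\psi\|^2+M_1Q(\psi),
$$

with $M_1>0$ independent of $I$.

Set $k_*^2=2M_1$. If $I$ lies in $|k|\ge k_*$, the equality in Eq. (5) gives $Q(\Omega\psi)\ge k_*^2Q(\psi)$. Therefore $k_*^2Q(\psi)\le Q(\Omega\psi)\le8\|\psi\|^2$. The range $|k|\le k_*$ is covered by Eq. (5). Adding the two parts and using density proves the lemma. ∎

Let $\chi_t$ evolve with $\Omega_B$ and $\eta_t$ with $\Omega_A$. For $R\in\mathcal R$ and any time interval $T$, Lemma 2 and the Cauchy–Schwarz inequality give

$$
\int_T|\langle\chi_t,R\eta_t\rangle|\,dt\le M\|\chi\|\Big(\int_T\|r\eta_t\|^2dt\Big)^{1/2}. \tag{6}
$$

**Lemma 3.** *For every $\psi$, $\|(C\mp1)\psi_t\|\to0$ as $t\to\pm\infty$.*

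*Proof.* We use an asymptotic velocity argument [15]. By Eq. (4) and Lemma 2, the increment of $e^{-it\Omega}C\psi_t$ over an interval $T$ has norm at most $M[\int_T(\|S\psi_t\|^2+\|r\psi_t\|^2)dt]^{1/2}$. So $e^{-it\Omega}Ce^{it\Omega}$ has self-adjoint strong limits $C_\pm$.

Compact operators send $\psi_t$ to zero, because the spectrum is absolutely continuous. Since $C^2+S^2-1$ has finite rank and $\|S\psi_t\|$ is square integrable, $\|C_\pm\psi\|=\|\psi\|$. Thus $C_\pm^2=1$.

For finitely supported $\psi$, Eq. (4) gives

$$
0\le\langle\psi,L\psi\rangle+\int_0^t\langle\psi_s,(C+\mathcal O_1)\psi_s\rangle\,ds .
$$

To justify this, apply the Heisenberg equation to $\min(L,n)\ge0$. Its commutator with $\Omega$ is uniformly bounded and converges strongly as $n\to\infty$. Dividing by $|t|$ and letting $t\to\pm\infty$ shows $\pm C_\pm\ge0$. Hence $C_\pm=\pm1$. ∎

### C. An estimate with explicit constants

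For monotone weights there is an exact identity of Morawetz type [16].

**Lemma 4.** *Let $\Lambda=\{u_0,u_0+1,\dots\}$ with $u_0\ge1$. Let $m(u)=u\lambda(u)$ with $0<\lambda(u)\le\lambda(u+2)\le1$, and put $h(u)=\lambda(u)\frac{2u+1}{u+1}$. Then*

$$
\int_{\mathbb R}\Big[\sum_u\frac{|(\Omega\psi_t)(u)|^2}{u(u+1)}+\frac{h(u_0+1)\,m(u_0)}4|\psi_t(u_0)|^2\Big]dt\le2\|\psi\|^2 .
$$

*Proof.* Write $y=\sqrt m\,\psi$ and $y_\pm(u)=y(u\pm1)$, with $y=h=0$ outside $\Lambda$. The form $E=\sum_u\operatorname{Re}(\bar y\,y_+)/(u+1)$ satisfies $|E|\le\|\psi\|^2$. The evolution equation is $\dot y=-\frac m2(y_+-y_-)$, and

$$
\frac{y_+}{u+1}+\frac{y_-}u=\frac{(2u+1)(y_++y_-)-(y_+-y_-)}{2u(u+1)} .
$$

Multiply by $\dot{\bar y}$, take the real part and sum. For finitely supported $\psi$ this gives

$$
\dot E=\sum_u\frac{|\Omega\psi(u)|^2}{u(u+1)}+\frac14\sum_u[h(u+1)-h(u-1)]\,|y(u)|^2 .
$$

Every term of the last sum is nonnegative, and we keep only $u=u_0$. The resulting inequality extends to the domain of $\Omega$. Integration in $t$ and density finish the proof. ∎

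## V. Results and discussion

### A. Wave functions

**Theorem 1.** *Let $A$ and $B$ be admissible on the same $\mathcal L$.*

*(i) The strong limits $W_\pm=\lim_{t\to\pm\infty}e^{-itK_B}e^{itK_A}$ exist and are unitary. Moreover $W_+^\dagger W_-=e^{-2i\delta}$, where $\delta$ commutes with $K_A$ and*

$$
\delta(k)=\frac{\alpha_B-\alpha_A}{8k}+O(k^{-2})\qquad(k\to\infty). \tag{7}
$$

*On a full lattice, $\delta(k)$ is a Hermitian matrix defined almost everywhere.*

*(ii) Put $U=W_+e^{-i\delta}$, $\Psi^A_t=e^{itK_A}\psi$ and $\Psi^B_t=e^{itK_B}U\psi$. Whenever $N_2<\infty$,*

$$
\boxed{\ \sup_t\big\|\Psi^B_t-\Psi^A_t+ic\,C\,\Omega_A^{-1}\Psi^A_t\big\|\le MN_2\ } \tag{8}
$$

*(iii) On a semilattice we may take $\delta=\theta_B-\theta_A$, after fixing the overall sign of the basis of $B$. With this choice, $\Psi^A$ and $\Psi^B$ have the same spectral profile.*

*(iv) If $a_A=a_B$ outside a finite set, as for sLQC and sMMO, then $\sup_t\|\Psi^B_t-\Psi^A_t\|\le M_jN_j$ for every $j\ge1$.*

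*Proof.* Let $P$ project onto $\ell^2(\Lambda_B)$. By Lemma 1 and Eq. (6) with $R=D$, the strong limits $Z_\pm=\lim e^{-it\Omega_B}Pe^{it\Omega_A}$ exist on $\ell^2(\Lambda_A)$. They are isometric because $1-P$ has finite rank. Exchanging $A$ and $B$ gives their inverses. Thus $Z_\pm$ are unitary and intertwine $\Omega_A$ with $\Omega_B$.

Let $E_\pm$ be the positive and negative spectral projectors of $\Omega_A$. On their ranges $|\Omega_A|=\pm\Omega_A$. Hence $W_\pm$ exist and are the restrictions to $\ell^2(\mathcal L)$ of

$$
W_\pm=Z_\pm E_++Z_\mp E_- . \tag{9}
$$

Now take $\psi\in\ell^2(\Lambda_A)$ with compact spectral support away from zero, and put $\eta=\Omega_A^{-1}\psi$. For $\chi\in\ell^2(\Lambda_B)$ in the domain of $\Omega_B$, consider

$$
\Phi(t)=\langle\chi_t,J\eta_t\rangle=\langle\chi_t,\psi_t+D\eta_t-icC\eta_t\rangle .
$$

Its derivative is $-i\langle\chi_t,(\Omega_BJ-J\Omega_A)\eta_t\rangle$. By Lemma 1 and Eq. (6),

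$$
\int|\Phi'|\,dt\le M\|\chi\|\,Q(\eta)^{1/2}\le M'\|\chi\|\,\|\Omega_A^{-2}\psi\| .
$$

The last step is Lemma 2 applied to $\Omega_A^{-2}\psi$.

Since $D$ is compact, Lemma 3 gives $\Phi(\pm\infty)=\langle\chi,Z_\pm(\psi\mp ic\eta)\rangle$. Since $D\Omega_A\in\mathcal O_0$, we also have $\|D\eta\|\le M\|\Omega_A^{-2}\psi\|$. Compare $\Phi(\pm\infty)$ with $\Phi(0)$, take the supremum over unit vectors $\chi$, and use $|e^{ix}-1-ix|\le x^2/2$. The result is

$$
\big\|Z_\pm e^{\mp ic/\Omega_A}\psi-P(1-icC\Omega_A^{-1})\psi\big\|\le M\|\Omega_A^{-2}\psi\| .
$$

By density this holds whenever the right side is finite.

For $\psi\in\ell^2(\mathcal L)$, apply it to $E_+\psi$, and with opposite signs to $E_-\psi$. The projector $P$ drops out of the sum, because $C\Omega_A^{-1}$ commutes with $\Pi$. By Eq. (9),

$$
\big\|W_\pm e^{\mp ic/K_A}\psi-(1-icC\Omega_A^{-1})\psi\big\|\le MN_2 . \tag{10}
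$$

Subtracting the two versions shows that $(W_+^\dagger W_--e^{-2ic/K_A})K_A^2$ is bounded. As $W_+^\dagger W_-$ commutes with $K_A$, this is a bound at almost every $k$. Taking the principal logarithm at large $k$ proves (i).

Consequently $\|(e^{-i\delta}-e^{-ic/K_A})\psi\|\le MN_2$, whichever branch is used at bounded $k$. Together with Eq. (10), this is the estimate (8) at $t=0$. It holds at all times because $\Psi^B_t=U\Psi^A_t$ and $N_2$ is conserved. This proves (ii).

On a semilattice, Lemma A2 shows that $W_\pm$ multiplies the spectral profile by $e^{\pm i(\theta_B-\theta_A)}$. By (i), the continuous function $\theta_B-\theta_A$ tends to a multiple of $\pi$. A choice of overall sign and of branch makes this multiple zero, which proves (iii).

Under the hypothesis of (iv), $D\Omega_A^j$ has finitely many nonzero entries and so lies in $\mathcal R$. Equation (6) with $\eta=\Omega_A^{-j}\psi$ gives $\|(Z_\pm-P)\psi\|\le M_j\|\Omega_A^{-j}\psi\|$. Hence $\|(W_\pm-1)\psi\|\le M_j'N_j$ and $\delta=O(k^{-j})$, and (iv) follows. ∎

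The bound in the introduction follows from $\|C\|\le1$. If $N_2=\infty$, the part of the state with $k<1$ can be split off, and it contributes at most twice its norm.

Expanding and contracting components thus acquire opposite phases $\mp c/k$, and $\cos b$ interpolates between them through the bounce. All details of the ordering other than $\alpha$ enter at higher order.

As a check, take $2a=\sqrt{s^2-(\lambda-1/2)^2}$ on $\{\lambda,\lambda+1,\dots\}$, so that $\alpha=4\lambda(\lambda-1)$. The eigenfunctions are Meixner–Pollaczek polynomials, with $\theta=k\ln2-\arg\Gamma(\lambda+ik)+\text{const}$. Stirling's series reproduces the term $\alpha/(8k)$.

### B. Observables

From now on states are normalized, and $\vartheta_t$ is the angle between $\Psi^A_t$ and $\Psi^B_t$.

**Corollary 1.** *Inequality (3) holds for every observable and at every time, with*

$$
\sin\vartheta_t\le|c|N_1+MN_2 .
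$$

*Conversely, if $\Psi^B_t$ is replaced by any normalized solution of $B$, then*

$$
\max_\pm\lim_{t\to\pm\infty}\sin\vartheta_t\ge|c|\,\Delta_\psi(K_A^{-1})-MN_2 .
$$

*Proof.* The first claim follows from Eq. (8). For the second, let the solution be $e^{itK_B}\chi$. The limiting angles are those between $\chi$ and $W_\pm\psi$. By the triangle inequality, the sum of their sines is at least the trace distance between $\psi$ and $e^{-2i\delta}\psi$. That distance is the norm of the component of $e^{-2i\delta}\psi$ orthogonal to $\psi$. By Eq. (7) it equals $2|c|\Delta_\psi(K_A^{-1})+O(N_2)$. ∎

Consider profiles

$$
\tilde\Psi(k)=k_0^{-1/2}F(k/k_0),\qquad F\in C_c^\infty(0,\infty), \tag{11}
$$

for which $N_j\propto k_0^{-j}$. The ratio $\Delta(K^{-1})/N_1$ depends only on $F$. It approaches 1 when $F$ has a small bump at much lower $k$ than its main part. So neither the power of $k$ nor the coefficient $|c|$ can be improved, under any identification of the two theories.

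The Hubble parameter and the energy density agree to a higher order. They are defined as in Ref. [3]: $H\propto\sin2b$ and $\rho\propto(q^3/u)\,\Theta\,(q^3/u)$, or $\rho\propto S^2$ in sLQC.

**Corollary 2.** *Every moment of $H$ and of $\rho$, and hence their variances, differs between $A$ and $B$ by at most $MN_2$ at all times. The constant depends on the order of the moment.*

*Proof.* Equation (4) gives $r\Omega^2r=S^2+\mathcal O_2$. So each power of $H$ or $\rho$ has the form $O+\mathcal O_2$. Here $O$ is a Hermitian band matrix, independent of the prescription, whose diagonals are eventually constant at each end.

The $\mathcal O_2$ terms contribute at most $M\|r\Psi_t\|^2\le M'N_1^2$, since $r\Omega$ is bounded. Equation (8) and the trivial bound 2 give $\|\Psi^B_t-\Psi^A_t\|^2\le MN_2$. Therefore, with $\eta=\Omega_A^{-1}\Psi^A_t$,

$$
\langle O\rangle_B-\langle O\rangle_A=-ic\,\langle\eta,(\Omega_AOC-CO\Omega_A)\eta\rangle+O(N_2).
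$$

We have $\Omega_A=|u|S+\mathcal O_0$. The matrices $O$, $C$ and $S$ commute apart from finitely many entries, and their commutators with $|u|$ are bounded. The operator in parentheses is therefore bounded, and $\|\eta\|^2=N_1^2\le N_2$. ∎

Reference [3] describes the differences in its three observables as fading at low density. For the logarithmic volume they do not.

**Corollary 3.** *On a semilattice, for the profiles (11),*

$$
\lim_{t\to\pm\infty}\big[\langle\ln v\rangle_B-\langle\ln v\rangle_A\big]=\frac{\alpha_B-\alpha_A}8\,\langle k^{-2}\rangle+O(k_0^{-3}).
$$

*Proof.* By Lemma A2, the limit is $-\int\delta'\,|\tilde\Psi|^2dk=\int\delta\,\partial_k|\tilde\Psi|^2dk$. Insert Eq. (7) and integrate its leading term by parts. ∎

Relative to sLQC, the coefficient of this permanent offset is $5/72$ for APS and $5/108$ for MMO.

### C. Explicit bounds

**Theorem 2.** *Let $\varepsilon\in\{2,4\}$, and let $A,B$ be any two of APS, sLQC, MMO and sMMO. With the sign convention of Theorem 1(iii), states with the same spectral profile satisfy*

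$$
\sup_t\|\Psi^B_t-\Psi^A_t\|\le\tfrac13N_1+\tfrac12N_2+7N_3 . \tag{12}
$$

*The last term is needed only for the symmetric APS sector with $\varepsilon=4$.*

*Proof.* It suffices to bound $\|(U-1)\psi\|$. All four weights satisfy the hypotheses of Lemma 4, because $q$ decreases to 1 on $u\ge1$.

Suppose first that $\Lambda_A=\Lambda_B$. Put

$$
w=\sqrt{m_B/m_A},\qquad\kappa=\sup_uu(u+1)\,|w-w^{-1}| .
$$

At each site $w^2=q^j$ with $|j|\le3$. The function $u^2(q-1)$ is decreasing, with $q(1)<1.054$ and $q(2)<1.012$. In this range $|w-w^{-1}|\le|j|(q-1)$, so $\kappa\le6\times0.054<1/3$.

Since $\Omega_B=w\Omega_Aw$, the function $\Phi(t)=\langle\chi_t,w\psi_t\rangle$ obeys

$$
i\Phi'=\langle\Omega_B\chi_t,(w-w^{-1})\psi_t\rangle .
$$

Lemma 4, applied to $\chi$ and to $\Omega_A^{-1}\psi$, gives $\int|\Phi'|\,dt\le2\kappa\|\chi\|\|\Omega_A^{-1}\psi\|$. Also $\Phi(\pm\infty)=\langle\chi,Z_\pm\psi\rangle$. By Eq. (9), on $\ell^2(\mathcal L)$ we have

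$$
Z_++Z_-=2U\cos\delta,\qquad(Z_+-Z_-)(E_+-E_-)=2iU\sin\delta .
$$

Hence

$$
\|(U\cos\delta-w)\psi\|\le\kappa N_1,\qquad|\sin\delta(k)|\le\kappa/k . \tag{13}
$$

As $\delta$ is continuous and tends to zero, $\cos\delta>0$ for $k>\kappa$. Thus $1-\cos\delta\le2\kappa^2/k^2$ for all $k>0$.

Next, $|w-w^{-1}|\le1/6$ implies $|w-1|\le0.53\,\kappa/[u(u+1)]$. The three diagonals of $[u(u+1)]^{-1}\Omega_A^2$ are bounded by $\frac14$, $\frac12$ and $\frac{\sqrt3}4$, so its norm is less than $1.2$. This gives $\|(w-1)\psi\|\le\frac23\kappa N_2$. Altogether,

$$
\|(U-1)\psi\|\le\kappa N_1+(2\kappa^2+\tfrac23\kappa)N_2\le\tfrac13N_1+\tfrac12N_2 . \tag{14}
$$

For the symmetric APS sector with $\varepsilon=4$, introduce the auxiliary prescription $X$ with $m=u$ on $\{2,3,\dots\}$. We pass from APS to $X$, then to sLQC (equal to sMMO here), and if necessary to MMO. The first step has $\kappa\le18\times0.012$ and the third has $\kappa\le2\times0.054$. Their sum is below $1/3$, so these two steps together still obey the last bound in Eq. (14).

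For the middle step take $A=\mathrm{sLQC}$, $B=X$ and $\Phi=\langle\chi_t,\psi_t\rangle$. Then $|\Phi'|=|\chi_t(2)\psi_t(1)|/\sqrt2$, and Lemma 4 gives $\int|\chi_t(2)|^2dt\le\frac{16}7\|\chi\|^2$. With $\xi=\Omega_A^{-2}\psi$,

$$
|\psi_t(1)|^2=\Big|\tfrac12\xi_t(1)-\tfrac{\sqrt3}2\xi_t(3)\Big|^2\le\frac{19}2\Big(\frac{|\xi_t(1)|^2}2+\frac{|\xi_t(3)|^2}{12}\Big).
$$

Lemma 4 then yields $\int|\psi_t(1)|^2dt\le19\|\Omega_A^{-3}\psi\|^2$. So $\frac12\int|\Phi'|\,dt\le\frac73\|\chi\|\|\Omega_A^{-3}\psi\|$.

As in Eq. (13), it follows that $\|(U\cos\delta-1)\psi\|\le\frac73N_3$ and $|\sin\delta|\le7/(3k^3)$. The latter gives $1-\cos\delta\le14/(3k^3)$. The middle step therefore contributes at most $7N_3$. ∎

For the log-normal states of Ref. [3], with relative momentum dispersion $d$, one has $N_j=\langle k\rangle^{-j}(1+d^2)^{j^2+j/2}$. In units $G=\hbar=1$, the bound (12) is below $0.22$ over the whole range $\langle p_\phi\rangle\ge30$, $d\le0.25$ explored there. It is below $0.025$ for $\langle p_\phi\rangle=100$ and $d=0.1$. By Eq. (3), in these sectors and in this range, no observable ever shows a difference above half of its larger dispersion.

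### D. Dependence on the superselection sector

A large and sharply defined momentum does not by itself make the prescriptions agree.

**Proposition.** *Let $A$ be APS or MMO, and let $B$ be sLQC or sMMO. As $\varepsilon\to0$, there are intervals $I_\varepsilon$ moving to infinity, with relative width tending to zero, and states $\psi_\varepsilon$ of $A$ with spectral support in $I_\varepsilon$, with the following property. The overlap of $\psi_\varepsilon$ with the states of $B$ that have spectral support in $I_\varepsilon$ tends to zero uniformly. In particular, $M$ in Eq. (8) cannot be independent of $\varepsilon$.*

*Proof.* Let $g$ be the basis vector at $u=\varepsilon/2$. There $q\sim\varepsilon^{5/3}$, so $m_A\to\infty$, while the weights at the neighboring sites have finite positive limits. Hence $\tau=\|\Omega_Ag\|^2\to\infty$, whereas $\|(\Omega_A^2-\tau)g\|^2=O(\tau)$.

Let $I_\varepsilon=\{k>0:|k^2-\tau|\le\tau^{3/4}\}$, and let $\psi_\varepsilon$ be the normalized spectral projection of $g$ onto $I_\varepsilon$. Chebyshev's inequality gives $\|\psi_\varepsilon-g\|\to0$. If $\chi$ is a state of $B$ with spectral support in $I_\varepsilon$, then $|\langle g,\chi\rangle|\le\|\Omega_Bg\|\,\|\Omega_B^{-1}\chi\|=O(\tau^{-1/2})$. ∎

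## VI. Conclusions

The agreement found numerically in Ref. [3] is now a theorem for arbitrary states, observables and times, with an optimal rate. At leading order the ordering ambiguity reduces to the single number $\alpha$, whose effect on the wave function is given by Eq. (8). Prescriptions with different $\alpha$ have different scattering phases, so they remain inequivalent even when only the distant past and future are compared.

The results have some limits. The constants are explicit only for $\varepsilon=2,4$, and the Proposition shows that they must deteriorate as $\varepsilon\to0$. On full lattices our map $U$ covers the whole Hilbert space, and we do not claim that it matches the half basis chosen numerically in Ref. [3]. Variances of unbounded observables are controlled only through Eq. (3) applied to their squares, which involves fourth moments. Models with a cosmological constant, spatial curvature, or another regularization of the constraint are not covered.

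## Appendix: WDW limit

We extend the transfer matrix argument of Ref. [7] to admissible prescriptions and to complex eigenvalues. For the general method of Jost solutions, see Ref. [17].

**Lemma A1.** *The spectrum of $\Omega$ is purely absolutely continuous. On each compact $I\subset\mathbb R$, the spectral density of the basis vector at $u$ satisfies $\mu_u\le M_I\,r(u)$.*

*Proof.* If a link vanishes, we treat the two halves separately and reflect the left one. Let $z$ range over a bounded part of the strip $|\operatorname{Im}z|<1/4$. At large $u$ set $p=u^{-1/2-iz}$ and $\tilde p=\Pi u^{-1/2+iz}$. By Eq. (2),

$$
2a(u\pm\tfrac12)=\sqrt{u(u\pm1)}-\frac\alpha{8u}+O(u^{-2}).
$$

A Taylor expansion gives $(\Omega-z)p=O(u^{-2})\,p$, and likewise for $\tilde p$.

Write the values of a solution at $u$ and $u+1$ as a combination of those of $p$ and $\tilde p$. The determinant of this change of basis has modulus asymptotic to $2/u$. The recursion for the two coefficients therefore has matrix $1+O(u^{-3+2|\operatorname{Im}z|})$. The infinite product converges uniformly. It yields a solution $F_+=p\,[1+O(1/u)]$, analytic in $z$ and square summable at $+\infty$ when $\operatorname{Im}z<0$. It also shows that, for real $z$, solutions with bounded initial data are $O(u^{-1/2})$, locally uniformly in $z$.

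Let $F_-$ be the reflected analog of $F_+$ if the chain extends to $-\infty$. Otherwise let $F_-$ be the solution equal to 1 at the first site. For real $z$, the current $2a(u+\frac12)\operatorname{Re}[\bar F(u)F(u+1)]$ of a solution is independent of $u$. It equals $1$ for $F_+$, and $-1$ or $0$ for $F_-$. The two solutions are therefore linearly independent.

For $\operatorname{Im}z<0$,

$$
[(\Omega-z)^{-1}]_{uu}=\frac{F_+(u)F_-(u)}{i\,a(u+\frac12)\,[F_+(u+1)F_-(u)-F_-(u+1)F_+(u)]} . \tag{A1}
$$

The denominator is independent of $u$ up to sign and does not vanish on the real axis. So Eq. (A1) extends analytically to that axis, where it is $O(r(u))$ locally uniformly. Stone's formula completes the proof. ∎

**Lemma A2.** *On a semilattice, Eq. (1) holds with $\theta$ smooth on $k>0$. For normalized $\tilde\Psi\in C_c^\infty(0,\infty)$, put*

$$
g_\pm(x)=\pi^{-1/2}\int\tilde\Psi(k)\,e^{\mp i[kx+\theta(k)]}dk .
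$$

*Then, as $t\to\pm\infty$,*

$$
\|\Psi_t-u^{-1/2}g_\pm(\ln u-|t|)\|\to0,\qquad\langle\ln u\rangle-|t|\to\langle\tilde\Psi,(\mp i\partial_k-\theta')\tilde\Psi\rangle .
$$

*Proof.* For $k>0$ we have $F_-(\varepsilon/2)\ne0$. At that site, the reciprocal of Eq. (A1) has imaginary part $1/(2|F_+|^2)$, by the values of the currents. So $\mu_{\varepsilon/2}$ is positive and analytic. The spectral theorem for the Jacobi matrix $K^2$ gives $e_k=\sqrt{2\mu_{\varepsilon/2}}\,F_-/F_-(\varepsilon/2)$ on $\mathcal L$, and this function is real.

Expand $F_-$ in the solutions $F_+$ and $\Pi\bar F_+$. This gives Eq. (1) with a smooth phase and, for the moment, a smooth positive amplitude in place of $2/\sqrt\pi$. By Cauchy's estimates, all $k$ derivatives of the remainder are $O(1/u)$, locally uniformly.

Integration by parts shows that the remainder contributes $O(|t|^{-n}/u)$ to $\Psi_t(u)$, for every $n$. The cosine contributes $u^{-1/2}$ times Schwartz functions of $\ln u-t$ and $\ln u+t$. Since $\ln u$ is bounded below, the term with argument $\ln u+|t|$ tends to zero in norm, even after multiplication by $\ln u-|t|$.

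For the surviving term, the norm and the mean of $x=\ln u-|t|$ are Riemann sums in $x$ with mesh asymptotic to $2/u$. They converge to the corresponding integrals with measure $dx/2$. Plancherel's theorem and conservation of the norm, for all $\tilde\Psi$, fix the amplitude as $2/\sqrt\pi$. Plancherel's theorem also gives the stated mean. ∎
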